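\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand*{\R}{\ensuremath{\mathbf R}}
\newcommand*{\one}{\mathbf 1}
\newcommand*{\T}{\mathsf T}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The first log-concavity inequality for alternating links]{The first log-concavity inequality for Alexander polynomials of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Strengthening Fox's trapezoidal conjecture, Stoimenow predicted that the absolute values $a_0,a_1,\ldots,a_d$ of the Alexander coefficients of an alternating link form a log-concave sequence. We prove the first of these inequalities, $a_1^2\ge a_0a_2$, for all alternating links. In fact we show that $a_1^2-a_0a_2\ge\binom s2a_0^2$ if a reduced alternating diagram is the Murasugi sum of $s$ special diagrams in the usual way, and that this bound is sharp. We also find that $a_1^2=a_0a_2$ characterizes the $(2,n)$ torus links, $n\ge3$, with parallel strands. The proof rests on a trace inequality for balanced directed graphs.
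\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the coefficients of the Alexander polynomial $\Delta_{\mathscr L}$ of a non-split oriented alternating link $\mathscr L$. By a classical theorem of Crowell \cite{crowell} and Murasugi \cite{mur58}, up to a unit we have
\begin{equation}\label{eq:coeff}
\Delta_{\mathscr L}(-t)=a_0+a_1t+\cdots+a_dt^d,
\end{equation}
where $a_k=a_{d-k}>0$ for $0\le k\le d$. (We put $a_k=0$ for $k>d$.) In 1962 Fox \cite{fox} conjectured that this sequence is trapezoidal, meaning that it first increases, then stays constant, and finally decreases. Later Stoimenow \cite{sto05} proposed a stronger statement.

\begin{conj}[Stoimenow]\label{conj}
For any non-split alternating link we have $a_k^2\ge a_{k-1}a_{k+1}$ for all $0<k<d$.
\end{conj}

Both conjectures are open; a recent account is given by Cimasoni, Ferretti, Harper, Kohli, and Tahar \cite{cfhkt}. Conjecture \ref{conj} has been established in genus at most four by Stoimenow \cite{sto16}, for two-bridge links by Banfield \cite{banfield}, and for special alternating links by Hafner, M\'esz\'aros, and Vidinas \cite{hmv}. Fox's weaker claim is also known for certain Murasugi sums \cite{ajk} and for closed $3$-braids \cite{stang}.

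Each of these results restricts the class of links. One may instead keep all links and restrict the inequality. For Fox's conjecture this was done by Ozsv\'ath and Szab\'o \cite{os} and by Ni \cite{ni}: an alternating knot satisfies $a_0\le a_1$, and equality occurs only for torus knots of type $(2,n)$. As far as we know, none of the inequalities of Conjecture \ref{conj} has been proved in such generality. We supply the first one.

The Seifert circles of a diagram cut the sphere into pieces. Those pieces that contain a crossing will be called Seifert domains. They carry the special alternating diagrams of which the given alternating diagram is a Murasugi sum.

\begin{thm}\label{thm:main}
Let $\mathscr L$ have a connected, reduced, alternating diagram with $s\ge1$ Seifert domains. Then
\[a_1^2-a_0a_2\ge\binom s2a_0^2.\]
In particular $a_1^2\ge a_0a_2$. Equality holds in the latter if and only if $\mathscr L$ is a $(2,\pm n)$ torus link with parallel strands and $n\ge3$.
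\end{thm}

The bound is attained for every $s$. Let us stress that Theorem \ref{thm:main} settles only the cases $k=1$ and $k=d-1$ of Conjecture \ref{conj}. We do not prove the inequalities in between.

Our argument is elementary. Each Seifert domain gives rise to a balanced plane directed graph, and the Seifert form is assembled from their Laplacians. The main point is that, up to second order in $t$, a domain affects its neighbor exactly as if some further balanced arcs had been added to the neighbor's graph. This is where planarity is used. The terms that result can then be estimated, pair by pair, with a single trace inequality.

The paper is organized as follows. Section \ref{sec:prelim} introduces the directed graphs and recalls the shape of the Seifert form. In Section \ref{sec:balanced} we prove the trace inequality and the planarity statement. Section \ref{sec:coeff} expresses $a_1/a_0$ and $a_2/a_0$ through traces. Finally, in Section \ref{sec:proof} we derive a refined version of Theorem \ref{thm:main} and discuss examples.

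\section{Preliminaries}\label{sec:prelim}

Directed graphs are finite and may have multiple arcs. A directed graph is \emph{balanced} if the in-degree and the out-degree agree at every vertex. In a connected balanced graph, any vertex can be reached from any other along a directed path.

The \emph{Laplacian} of a directed graph with vertex set $V$ is the matrix $L$ that acts on functions $f\in\R^V$ by
\[(Lf)(a)=\sum_{a\to b}\big(f(a)-f(b)\big),\]
where the sum is over the arcs leaving $a$. We write $e_a$ for the standard basis vectors of $\R^V$ and $\one$ for their sum.

\begin{Def}
A real square matrix is \emph{balanced} if its off-diagonal entries are non-positive and all of its row sums and column sums vanish.
\end{Def}

Thus balanced matrices are the Laplacians of balanced graphs whose arcs carry non-negative real weights. The transpose of a balanced matrix is balanced, too.

\subsection{Seifert domains and their graphs}\label{ssec:domains}
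Let us fix a connected, reduced, oriented alternating diagram in $S^2$ with at least one crossing. We draw its Seifert circles, and we represent each crossing by a short segment joining two of them.

\begin{Def}
A component of the complement of the Seifert circles is a \emph{(Seifert) domain} if it contains a crossing. A Seifert circle is \emph{separating} if it has a domain on both sides.
\end{Def}

Because the diagram is connected, the other components are disks bounded by a single circle. Hence the domains are the vertices of a tree $\mathscr T$ whose edges are the separating circles. For the same reason, the boundary circles and the crossings of a domain form a connected graph.

As we travel along a Seifert circle of an alternating diagram, the crossings on our left all have one sign and those on our right have the other. Therefore all crossings in a domain $D$ share a sign $\varepsilon_D$, and
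\begin{equation}\label{eq:signs}
\varepsilon_{D'}=-\varepsilon_D\quad\text{whenever $D$ and $D'$ are adjacent in }\mathscr T.
\end{equation}

The crossings cut $D$ into \emph{regions}, whose set we denote with $V_D$. The two circles at a crossing run parallel to each other, so there is a region before the crossing and one after it. They are different because the diagram is reduced. Drawing an arc from the former to the latter, we obtain a connected, loopless, plane directed graph $\Gamma_D$ with vertex set $V_D$, where $|V_D|\ge2$. Its faces correspond to the boundary circles of $D$, and
\begin{equation}\label{eq:face}
\parbox{3.9in}{the face of the circle $S$ is bounded by a directed closed walk, made of the arcs of those crossings of $D$ that lie along $S$.}
\end{equation}
Each crossing joins a circle that has $D$ on its left to one that has $D$ on its right. So the walks of the circles of the first kind partition the arcs, and $\Gamma_D$ is balanced. This is the canonically directed planar dual of a plane bipartite graph, which goes back to Tutte \cite{tutte}. For the orientation and its decomposition into closed walks we follow K\'alm\'an \cite[Sections 9 and 10]{kalman}.

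\subsection{The Seifert form}
Let $F$ be the surface produced by Seifert's algorithm and let $\theta$ be its Seifert form. The oriented boundary of a region $r$ determines a class $\gamma_r\in H_1(F;\R)$. We identify $f\in\R^{V_D}$ with $\sum_rf(r)\gamma_r$.

Suppose that the circle $S$ separates the domains $D$ and $D'$. For a crossing $w$ of $D'$ along $S$, let $r(w)\in V_D$ be the region that faces it from the other side of $S$. Let $w^-,w^+\in V_{D'}$ be the regions before and after $w$. For $f\in\R^{V_D}$ and $g\in\R^{V_{D'}}$ we put
\begin{equation}\label{eq:c}
c_S(f,g)=\sum_wf(r(w))\big(g(w^+)-g(w^-)\big).
\end{equation}
If we view $f$ and $g$ as step functions on $S$, then this is $\oint_Sf\,dg=-\oint_Sg\,df$. So up to sign, $c_S$ is also given by the formula that results from \eqref{eq:c} when $D$ and $D'$ trade roles.

The following description of $\theta$ is classical. It originates with Murasugi \cite{mur65}; see \cite{ms} for the special alternating case and \cite[Section 2.2]{cfhkt} for a detailed treatment of general diagrams. We state it in a way that does not depend on conventions.

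\begin{prop}\label{pro:seifert}
The classes $\gamma_r$ span $H_1(F;\R)$, subject only to the relations $\sum_{r\in V_D}\gamma_r=0$, one for each domain. Up to an overall sign, $\theta$ has these properties.
\begin{enumerate}[(a)]
\item On $\R^{V_D}$ its matrix is $\varepsilon_DL_D$, where $L_D$ is the Laplacian of $\Gamma_D$ or of the graph obtained from $\Gamma_D$ by reversing all arcs.
\item If $S$ separates $D$ and $D'$, then one of the pairings $\theta(f,g)$ and $\theta(g,f)$, where $f\in\R^{V_D}$ and $g\in\R^{V_{D'}}$, vanishes identically. The other one is $\pm c_S(f,g)$.
\item Classes from distinct non-adjacent domains pair to zero in both orders.
\end{enumerate}
\end{prop}

Here (a) is a count of half-twisted bands. Parts (b) and (c) express that $F$ is a Murasugi sum along the disks of the separating circles, and that $\pm c_S$ is the intersection number of the chords which $f$ and $g$ draw in such a disk.

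Reversing all arcs preserves \eqref{eq:face} and balancedness. From now on we let $\Gamma_D$ stand for whichever of the two graphs has Laplacian $L_D$.

\section{Balanced directed graphs}\label{sec:balanced}

Throughout this section $\Gamma$ is a connected, loopless, balanced directed graph on the vertex set $V$, where $n=|V|\ge2$, and $L$ is its Laplacian. The kernels of $L$ and of $L^\T$ are both spanned by $\one$. Hence $L$ is invertible on the space $\one^\perp$ of functions with sum zero. We extend the inverse by $G\one=0$ and call the result the \emph{Green matrix} $G$ of $\Gamma$. Its row sums and column sums vanish.

\subsection{Potentials}
We are going to need the maximum principle in the following form.

\begin{lemma}\label{lem:max}
Let $a\ne c$ be vertices and let $f=G(e_a-e_c)$. From any vertex $b$, there is a directed path to $a$ along which $f\ge f(b)$, and a directed path to $c$ along which $f\le f(b)$. In particular $f$ is largest at $a$ and smallest at $c$, and $f(a)>f(c)$.
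\end{lemma}

\begin{proof}
Let $U$ be the set of vertices that can be reached from $b$ through vertices with $f\ge f(b)$. Suppose that $a\notin U$. As $Lf=e_a-e_c$, we then have $Lf\le0$ on $U$.

Let $v$ maximize $f$ over $U$. An out-neighbor of $v$ either lies in $U$ or has a value below $f(b)$, so its value is at most $f(v)$. Now $(Lf)(v)\le0$ forces all out-neighbors of $v$ to have the value $f(v)$, and hence to be maximizers in $U$. So no arc leaves the set of maximizers. This set is then all of $V$, which contradicts $a\notin U$.

The second path is found by applying the same argument to $-f$. Finally, $f$ is not constant because $Lf\ne0$.
\end{proof}

\begin{lemma}\label{lem:egy}
We have $\tr(L^\T G)\ge1$.
\end{lemma}

\begin{proof}
Put $g_a=Ge_a$. Then $(Lg_a)(b)=-1/n$ for all $b\ne a$, so $g_a$ takes its maximum at $a$. For $b\ne a$ with out-degree $\deg b$, this implies
\[\deg b\cdot\big(g_a(a)-g_a(b)\big)\ge\sum_{b\to b'}\big(g_a(b')-g_a(b)\big)=\frac1n.\]
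Since $L^\T$ is the Laplacian of the reversed graph, we obtain
\[\tr(L^\T G)=\sum_a(L^\T g_a)(a)=\sum_b\sum_{b\to a}\big(g_a(a)-g_a(b)\big)\ge\sum_b\frac1n=1.\qedhere\]
\end{proof}

\subsection{A trace inequality}
The next statement is the only estimate that the main proof requires beyond Lemma \ref{lem:egy}.

\begin{prop}\label{pro:trace}
Let $J$ and $K$ be balanced matrices indexed by $V$. Then $\tr(JG)\ge0$ and
\begin{equation}\label{eq:trace}
\tr(JG)\tr(KG)+\tr(JGKG)\ge0.
\end{equation}
If $J=K=L^\T$ and some vertex of $\Gamma$ has two different out-neighbors, then \eqref{eq:trace} is strict.
\end{prop}

\begin{proof}
Write $X=JG$ and $Y=KG$. Both have vanishing row and column sums. For $a\ne c$ and $f=G(e_a-e_c)$, Lemma \ref{lem:max} gives
\begin{equation}\label{eq:row}
X_{aa}-X_{ac}=(Jf)(a)=\sum_{b\ne a}(-J_{ab})\big(f(a)-f(b)\big)\ge0.
\end{equation}
That is, each row of $X$ is largest on the diagonal, and the same holds for $Y$. As the rows sum to zero, the diagonal entries are non-negative, whence $\tr X\ge0$. Furthermore,
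\begin{equation}\label{eq:sum}
0\le\sum_{a,c}(X_{aa}-X_{ac})(Y_{cc}-Y_{ca})=\tr X\tr Y+\tr(XY),
\end{equation}
because the other two sums in the expansion vanish along with the column sums of $X$ and $Y$.

Now let $J=K=L^\T$, and let the vertex $u$ have the out-neighbors $a\ne c$. With $f$ as above, we have $(Lf)(u)=0$. If $f(u)$ were equal to the maximum $f(a)$, then $f$ would take the same value at all out-neighbors of $u$, including $c$. This is impossible. So the term of $b=u$ in \eqref{eq:row} is positive and $X_{aa}>X_{ac}$. By symmetry $X_{cc}>X_{ca}$, and thus \eqref{eq:sum} has a positive term.
\end{proof}

\begin{rem}
In probabilistic terms, \eqref{eq:row} is the familiar triangle inequality for hitting times of the random walk on $\Gamma$. When $\Gamma=\Gamma_D$ and $J=K=L^\T$, inequality \eqref{eq:trace} is the case $k=1$ of the theorem of \cite{hmv}. It will be essential for us that $J$ and $K$ may be chosen freely.
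\end{rem}

\subsection{The response of a face}
For undirected networks in a disk, the sign pattern below belongs to the theory of Curtis, Ingerman, and Morrow \cite{cim}. Fomin \cite{fomin} studied directed counterparts. The case we need has a short direct proof.

\begin{prop}\label{pro:face}
Suppose that $\Gamma$ is embedded in $S^2$ and that one of its faces is bounded by the directed closed walk $p_0\to p_1\to\cdots\to p_m=p_0$. Put $b_i=e_{p_i}-e_{p_{i-1}}$. Then the $m\times m$ matrix $H$ with entries $H_{ij}=b_i^\T Gb_j$ is balanced.
\end{prop}

\begin{proof}
The row and column sums vanish because $b_1+\cdots+b_m=0$. Let $i\ne j$ and $f=Gb_j$, so that $H_{ij}=f(p_i)-f(p_{i-1})$. Assume that this is positive.

By Lemma \ref{lem:max}, there is a path $\varphi$ from $p_i$ to $p_j$ along which $f\ge f(p_i)$, as well as a path $\psi$ from $p_{i-1}$ to $p_{j-1}$ along which $f\le f(p_{i-1})$. The two have no vertex in common.

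Let us think of the indices, modulo $m$, as corners of the face. As $\varphi$ and $\psi$ are disjoint, the corners $j-1$, $j$, $i-1$, $i$ are distinct, and they occur in this cyclic order. Hence inside the face we may connect $j$ to $i$, and $j-1$ to $i-1$, with two curves that cross exactly once. Together with $\varphi$ and $\psi$, they form two closed curves on the sphere with a single, transverse intersection. This is a contradiction.
\end{proof}

\section{The first three coefficients}\label{sec:coeff}

We return to the diagram of subsection \ref{ssec:domains} and denote the Green matrix of $\Gamma_D$ with $G_D$.

\subsection{Weights of domains and circles}
Let us direct each edge $S$ of the tree $\mathscr T$ from $D$ to $D'$ if the pairing that vanishes in Proposition \ref{pro:seifert}(b) is $\theta(g,f)$. (If both vanish, either direction will do.) Let $C_S$ be $\varepsilon_D$ times the matrix of $\theta$ on $\R^{V_D}\times\R^{V_{D'}}$. It represents $\pm c_S$, so its row and column sums are zero. We define the square matrices
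\[J_{D,S}=C_SG_{D'}C_S^\T\quad\text{and}\quad J_{D',S}=C_S^\T G_DC_S,\]
indexed by $V_D$ and by $V_{D'}$, respectively.

\begin{lemma}\label{lem:J}
Both $J_{D,S}$ and $J_{D',S}$ are balanced.
\end{lemma}

\begin{proof}
By \eqref{eq:face}, Proposition \ref{pro:face} applies to the face of $S$ in $\Gamma_{D'}$. It yields a balanced matrix $H$ indexed by the crossings $w$ of $D'$ along $S$. Formula \eqref{eq:c} says that
\[C_S=\pm\sum_we_{r(w)}b_w^\T,\quad\text{whence}\quad J_{D,S}=\sum_{w,w'}H_{ww'}\,e_{r(w)}e_{r(w')}^\T.\]
The row and column sums of this matrix vanish along with those of $H$. Its off-diagonal entries are sums of off-diagonal entries of $H$, so they are non-positive. For $J_{D',S}$ we use the face of $S$ in $\Gamma_D$ and the version of \eqref{eq:c} with the two domains interchanged.
\end{proof}

It will be convenient to treat domains and separating circles alike. Let $\Omega$ be the set of all of them. For a domain $D$, let $\Omega_D\subset\Omega$ consist of $D$ itself and the separating circles on its boundary. We put
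\[J_{D,D}=L_D^\T\quad\text{and}\quad X_{D,\omega}=J_{D,\omega}G_D\quad\text{for }\omega\in\Omega_D.\]
So $J_{D,\omega}$ is balanced for all $\omega\in\Omega_D$.

If $S$ is directed from $D$ to $D'$, we set $N_S=C_SG_{D'}$ and $Z_S=C_S^\T G_D$. Then
\begin{equation}\label{eq:NZ}
X_{D,S}=N_SZ_S\quad\text{and}\quad X_{D',S}=Z_SN_S.
\end{equation}
These two matrices have the same trace, and so do their squares. Hence the following makes sense.

\begin{Def}
For $\omega\in\Omega$, choose a domain $D$ with $\omega\in\Omega_D$ and let
\[x_\omega=\tr X_{D,\omega}\quad\text{and}\quad q_\omega=\tr\big(X_{D,\omega}^2\big).\]
We call $x_\omega$ the \emph{weight} of $\omega$. Two distinct elements of $\Omega$ are \emph{close} if they lie in a common set $\Omega_D$, and \emph{distant} otherwise.
\end{Def}

As $\mathscr T$ is a tree, a close pair lies in only one $\Omega_D$. Any two domains are distant. Proposition \ref{pro:trace} shows that all weights are non-negative, and Lemma \ref{lem:egy} shows that domains have weight at least $1$.

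\subsection{Trace formulas}
We can now write down the coefficients.

\begin{prop}\label{pro:formula}
We have $a_1/a_0=x$ and $a_2/a_0=(x^2-q)/2$, where
\[x=\sum_{\omega\in\Omega}x_\omega\quad\text{and}\quad q=\sum_{\omega\in\Omega}q_\omega+\sum_D\ \sum_{\substack{\omega,\omega'\in\Omega_D\\ \omega\ne\omega'}}\tr\big(X_{D,\omega}X_{D,\omega'}\big).\]
The last sum is taken over ordered pairs.
\end{prop}

\begin{proof}
Let $W_D\subset\R^{V_D}$ be the space of functions with sum zero. By Proposition \ref{pro:seifert}, $W=\bigoplus_DW_D$ maps isomorphically onto $H_1(F;\R)$. All our matrices have zero row and column sums, so we may regard them as maps between the spaces $W_D$ without changing any trace.

Let $\Theta\colon W\to W$ represent $\theta$. Up to a non-zero constant and a power of $t$, the polynomial $\Delta_{\mathscr L}(-t)$ is $\det(\Theta+t\Theta^\T)$. Multiply the block row of each domain $D$ in $\Theta+t\Theta^\T$ by $\varepsilon_D$. The diagonal blocks become $L_D+tL_D^\T$. An edge $S$ from $D$ to $D'$ contributes $C_S$ in position $(D,D')$ and, because of \eqref{eq:signs}, it contributes $-tC_S^\T$ in position $(D',D)$. Next, multiply the block column of each $D$ by $G_D$ from the right. The result is
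\[I+N+t(Y-Z),\]
where $Y$ is block diagonal with blocks $X_{D,D}$, while $N$ has the blocks $N_S$ in the positions $(D,D')$ and $Z$ has the blocks $Z_S$ in the positions $(D',D)$.

A directed tree has no directed cycles, so $N$ is nilpotent and $\det(I+N)=1$. Comparing with \eqref{eq:coeff}, we find that
\[\sum_k\frac{a_k}{a_0}t^k=\det(I+tM),\quad\text{where}\quad M=\sum_{j\ge0}(-N)^j(Y-Z).\]
It remains to show that $\tr M=x$ and $\tr M^2=q$.

The trace of a word in $N$, $Y$, and $Z$ is a sum over closed walks in $\mathscr T$. Each $N$ is a step along the direction of an edge, each $Z$ is a step against it, and each $Y$ is a pause. A closed walk in a tree traverses every edge equally often both ways. So the trace vanishes unless the word has as many letters $N$ as letters $Z$. Therefore
\[\tr M=\tr Y+\tr(NZ),\]
which equals $x$ by \eqref{eq:NZ}. For the same reason,
\[\tr M^2=\tr Y^2+2\tr(NZY)+2\tr(ZNY)+2\tr(NNZZ)+\tr(NZNZ).\]
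Let us evaluate these terms with the help of \eqref{eq:NZ}.

\begin{enumerate}[(i)]
\item We have $\tr Y^2=\sum_Dq_D$.
\item The term $\tr(NZY)$ is the sum of $\tr(X_{D,S}X_{D,D})$ over all domains $D$ and edges $S$ leaving $D$. The term $\tr(ZNY)$ is the same sum over the edges entering $D$. With their factors of $2$, they account for all ordered pairs $(\omega,\omega')$ in which one member is the domain.
\item A closed walk of type $NNZZ$ follows an edge $S$ into some $D$, follows an edge $S'$ out of $D$, and then retraces both steps. It contributes
\[\tr(N_SN_{S'}Z_{S'}Z_S)=\tr(X_{D,S'}X_{D,S}).\]
So $2\tr(NNZZ)$ accounts for the ordered pairs of circles in $\Omega_D$ of which one enters $D$ and the other leaves it.
\item A closed walk of type $NZNZ$ uses edges in the pattern $S,S,S',S'$ or in the pattern $S,S',S',S$. In the first case both edges leave a common domain $D$, and in the second case both enter one. Either way the contribution is $\tr(X_{D,S}X_{D,S'})$. The two patterns describe the same walk exactly when $S=S'$, and that walk contributes $q_S$. So this term accounts for $\sum_Sq_S$ and for the remaining ordered pairs of circles.
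\end{enumerate}
The sum of (i)--(iv) is $q$.
\end{proof}

\section{The inequality}\label{sec:proof}

\subsection{Proof of the main result}
What we actually obtain is somewhat stronger than the bound announced in the introduction.

\begin{thm}\label{thm:refined}
For any connected, reduced alternating diagram with at least one crossing,
\[a_1^2-a_0a_2\ \ge\ a_0^2\sum x_\omega x_{\omega'},\]
where the sum is over the unordered distant pairs $\{\omega,\omega'\}\subset\Omega$.
\end{thm}

\begin{proof}
By Proposition \ref{pro:formula}, the left hand side is $a_0^2(x^2+q)/2$. Expanding $x^2$ and sorting the pairs, we see that
\begin{multline*}
x^2+q=\sum_{\omega\in\Omega}\big(x_\omega^2+q_\omega\big)+\sum_D\ \sum_{\substack{\omega,\omega'\in\Omega_D\\ \omega\ne\omega'}}\Big(x_\omega x_{\omega'}+\tr\big(X_{D,\omega}X_{D,\omega'}\big)\Big)\\
+2\sum_{\{\omega,\omega'\}\text{ distant}}x_\omega x_{\omega'}.
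\end{multline*}
Each summand in the first line is the left hand side of \eqref{eq:trace} for some graph $\Gamma_D$ and two of the matrices $J_{D,\omega}$. These matrices are balanced by Lemma \ref{lem:J}. So by Proposition \ref{pro:trace}, all such summands are non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $\binom s2$ pairs of domains are distant. Each of them contributes at least $1$ to the sum in Theorem \ref{thm:refined}, and all other terms are non-negative. This proves the inequality.

Assume now that $a_1^2=a_0a_2$. Then there is only one domain $D$, and $x_D^2+q_D=0$. As $a_1/a_0=x_D\ge1$, we have $a_2>0$, and hence $n=|V_D|=d+1$ is at least $3$. By the last claim of Proposition \ref{pro:trace}, each vertex of $\Gamma_D$ has a single out-neighbor. Being connected and balanced, $\Gamma_D$ is then a directed $n$-cycle in which all arcs have a common multiplicity $m$.

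By Euler's formula there are $mn-n+2$ faces. By \eqref{eq:face} each has length at least $n$, and the lengths add up to $2mn$. Thus $mn-n+2\le2m$, that is $(m-1)(n-2)\le0$, and so $m=1$. This means that the diagram consists of two Seifert circles joined by $n$ crossings of the same sign. In other words, $\mathscr L$ is the $(2,\pm n)$ torus link with parallel strands.

Conversely, for these links the polynomial \eqref{eq:coeff} is $1+t+\cdots+t^{n-1}$, and equality holds when $n\ge3$.
\end{proof}

\subsection{Examples and a final note}

\begin{ex}
Consider the closure of the alternating braid $\sigma_1^{n_1}\sigma_2^{-n_2}\sigma_3^{n_3}\cdots\sigma_s^{\pm n_s}$, where all $n_i\ge3$. It has $s$ domains and it is a connected sum of torus links, so that \eqref{eq:coeff} is $\prod_i(1+t+\cdots+t^{n_i-1})$. Hence $a_0=1$, $a_1=s$, and $a_2=\binom{s+1}2$. We get $a_1^2-a_0a_2=\binom s2$, which shows that Theorem \ref{thm:main} is sharp for every $s$.
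\end{ex}

\begin{ex}
The standard diagram of the Borromean rings has two domains $D,D'$ and one separating circle $S$. Both graphs are directed triangles, which gives $x_D=x_{D'}=1$ and $q_D=q_{D'}=-1$. From the matrix in \cite[Example 2.9]{cfhkt} one finds that $X_{D,S}$ and $X_{D',S}$ are the identity maps of the two-dimensional spaces $W_D$ and $W_{D'}$. Thus $x_S=q_S=2$, and each of the four ordered close pairs contributes $1$. Proposition \ref{pro:formula} yields $x=4$ and $q=4$, that is $a_1/a_0=4$ and $a_2/a_0=6$. This agrees with the Alexander polynomial $(t-1)^4$.
\end{ex}

Finally, let us indicate why the argument stops at $a_2$. The next coefficient involves $\tr M^3$, which contains walks that pause at both ends of an edge of $\mathscr T$. In such a term the matrix $J_{D,S}=C_SG_{D'}C_S^\T$ is replaced with $C_SG_{D'}L_{D'}^\T G_{D'}C_S^\T$. Proposition \ref{pro:face} says nothing about the signs of its entries. Some control over matrices of this kind seems necessary before the method can reach the remaining cases of Conjecture \ref{conj}.

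\begin{thebibliography}{99}

\bibitem{ajk} S. Azarpendar, A. Juh\'asz, and T. K\'alm\'an, \emph{On Fox's trapezoidal conjecture}, preprint, 2024.

\bibitem{banfield} I. Banfield, \emph{Christoffel words and the strong Fox conjecture for two-bridge knots}, preprint, 2022.

\bibitem{cfhkt} D. Cimasoni, L. Ferretti, M. Harper, B.-M. Kohli, and G. Tahar, \emph{On the Fox, Stoimenow and Hirasawa--Murasugi conjectures}, arXiv:2612.39215.

\bibitem{crowell} R. Crowell, \emph{Genus of alternating link types}, Ann. of Math. 69 (1959), 258--275.

\bibitem{cim} E. B. Curtis, D. Ingerman, and J. A. Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. 283 (1998), 115--150.

\bibitem{fomin} S. Fomin, \emph{Loop-erased walks and total positivity}, Trans. Amer. Math. Soc. 353 (2001), 3563--3583.

\bibitem{fox} R. H. Fox, \emph{Some problems in knot theory}, in: Topology of 3-manifolds and related topics, Prentice-Hall, 1962, 168--176.

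\bibitem{hmv} E. S. Hafner, K. M\'esz\'aros, and A. Vidinas, \emph{Log-concavity of the Alexander polynomial}, Int. Math. Res. Not. (2024).

\bibitem{kalman} T. K\'alm\'an, \emph{A version of Tutte's polynomial for hypergraphs}, Adv. Math. 244 (2013), 823--873.

\bibitem{mur58} K. Murasugi, \emph{On the genus of the alternating knot I, II}, J. Math. Soc. Japan 10 (1958), 94--105 and 235--248.

\bibitem{mur65} K. Murasugi, \emph{On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. 117 (1965), 387--422.

\bibitem{ms} K. Murasugi and A. Stoimenow, \emph{The Alexander polynomial of planar even valence graphs}, Adv. in Appl. Math. 31 (2003), 440--462.

\bibitem{ni} Y. Ni, \emph{A characterization of $T_{2g+1,2}$ among alternating knots}, Acta Math. Sin. (Engl. Ser.) 37 (2021).

\bibitem{os} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. 7 (2003), 225--254.

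\bibitem{stang} W. A. Stanggassinger, \emph{Fox's trapezoidal conjecture for alternating closed 3-braids}, arXiv:2612.47905.

\bibitem{sto05} A. Stoimenow, \emph{Newton-like polynomials of links}, Enseign. Math. 51 (2005), 211--230.

\bibitem{sto16} A. Stoimenow, \emph{Diagram genus, generators, and applications}, CRC Press, 2016.

\bibitem{tutte} W. T. Tutte, \emph{The dissection of equilateral triangles into equilateral triangles}, Proc. Cambridge Philos. Soc. 44 (1948), 463--482.

\end{thebibliography}

\end{document}
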